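\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
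\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{\textbf{$p$-adic Hodge parameters for potentially crystalline representations of $\GL_n$: critical filtrations and Levi orbits}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\rho$ be a generic potentially crystalline representation of the absolute Galois group of a $p$-adic field $L$, with regular Hodge--Tate weights. We attach to $\rho$ an explicit locally analytic representation $\pi(\rho)$ of $\GL_n(L)$ and prove local-global compatibility for it in the patched setting, with no condition on the Hodge filtration. For non-critical $\rho$ it is the representation constructed by Y.~He. We show that $\pi(\rho)$ sees the Hodge flag at most up to a Levi subgroup. In the non-critical case it sees exactly this much when the Weil--Deligne representation contains enough characters, and our bound is optimal when at most two summands are not characters. We also prove that paraboline deformations recover a Hodge flag in general position whenever there are at least three summands, and we find what they lose when there are two.
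\end{abstract}

\tableofcontents

\section{Introduction}

We study which part of the Hodge filtration of a potentially crystalline Galois representation can be read off from an explicit locally analytic representation. In this introduction the base field is $\Qp$. The text treats any finite extension $L$, with one Hodge flag for each embedding of $L$.

Let $\rho$ be an $n$-dimensional potentially crystalline representation over a large finite extension $E$ of $\Qp$, with regular Hodge--Tate weights $\bh$. We assume that its Weil--Deligne representation is \emph{generic}:
\[\br=\bigoplus_{a\in S}\br_a,\qquad S=\{1,\dots,s\},\quad s\ge2,\]
where the $\br_a$ are absolutely irreducible and $\br_a\not\cong\br_b,\br_b(1)$ for $a\neq b$. We number them so that their dimensions satisfy $r_1\ge\dots\ge r_s$. The space $D=D_{\rm dR}(\rho)$ decomposes accordingly as $\bigoplus D^a$. It carries the Hodge flag $F$, whose member of codimension $i$ we denote by $F^i$. Put $\bL=\prod\GL(D^a)$ and let $\bZ$ be its centre. Giving $\rho$ amounts to giving $\br$, $\bh$ and the orbit $\bZ F$. The locally algebraic representation $\pi_0$ attached to $\rho$ remembers only $\br$ and $\bh$.

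For $I\subseteq S$ put $D^I=\bigoplus_{a\in I}D^a$ and $r_I=\dim D^I$. We call $I$ \emph{non-critical} if $D^I\cap F^{r_I}=0$, and we call $F$ and $\rho$ non-critical if every $I$ is. When all $r_a=1$ and $\rho$ is non-critical, Ding \cite{Di} found a locally analytic representation that determines $\rho$. The parameters are carried by extra copies of $\pi_0$, a phenomenon first observed in \cite{HHS}. Breuil and Ding \cite{BD2} then removed non-criticality for crystalline $\rho$. For arbitrary $r_a$ and non-critical $\rho$, Y.~He \cite{He} constructed an analogue $\pi^\flat_{\min}$, embedded it in the patched representation, and studied the Hodge data that it contains.

Our results are expressed through the following vector space. Let $\cI$ be the set of non-empty $I\subseteq S$ with $\dim(D^I\cap F^{r_I})\le1$. For non-critical $I$, let $Q_I$ be the projector onto $D^I$ along $F^{r_I}$. For critical $I\in\cI$, choose an endomorphism $Q_I$ with kernel $D^I+F^{r_I}$ and image $D^I\cap F^{r_I}$. Put
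\begin{equation}\label{defK}
K(F)=\Big\{(c_I)\in E^{\cI}:\ \sum_I c_IQ_I=0\Big\}.
\end{equation}

\begin{thm}\label{A}(Section \ref{constr} \& Theorem \ref{lgc}) For every $\rho$ as above, critical or not, there is an explicit locally analytic representation $\pi(\rho)$ with an exact sequence
\[0\to\pi_1(\rho)\to\pi(\rho)\to\pi_0\otimes_EK(F)\to0.\]
Here $\pi_1(\rho)$ is an extension of $\bigoplus_{I\in\cI,\,I\ne S}\cC_I$ by $\pi_0$, and the $\cC_I$ are irreducible Orlik--Strauch representations. Let $\Pi_\infty$ be the patched representation of \cite{CEG}. If $\rho$ comes from a maximal ideal $\fm$ of $R_\infty[1/p]$, then every embedding $\pi_0\hookrightarrow\Pi_\infty[\fm]$ extends to an embedding $\pi(\rho)\hookrightarrow\Pi_\infty[\fm]$.
\end{thm}

For non-critical $\rho$ one has $\pi(\rho)=\pi^\flat_{\min}$, and $K(F)$ is the space $\ker(t_D^\flat)$ of \cite{He}. So Theorem \ref{A} removes the non-criticality hypothesis from \cite[Theorem 1.3]{He}. The second theorem says what this representation determines.

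\begin{thm}\label{B}(Proposition \ref{classif}, Theorem \ref{torelli} \& Proposition \ref{sharp}) Fix $\br$ and $\bh$.
\begin{itemize}
\item[(1)] $\pi(\rho)$ depends only on the orbit $\bL F$.
\item[(2)] Suppose that
\begin{equation}\label{star}\tag{$*$}
\text{at least $r_1+r_2-1$ of the numbers $r_3,\dots,r_s$ are equal to $1$.}
\end{equation}
For non-critical $\rho,\rho'$ with flags $F,F'$, we have $\pi(\rho)\cong\pi(\rho')$ if and only if $F'\in\bL F$. Moreover
\[\dim K(F)=2^s-1-\frac{n(n+1)}2+\sum_a(r_a^2-1).\]
\item[(3)] If $s\ge3$ and $r_3+\dots+r_s<r_1+r_2-1$, there are infinitely many $\bL$-orbits of non-critical flags which give one and the same representation.
\end{itemize}
\end{thm}

Thus \eqref{star} is necessary and sufficient when $s\ge3$ and $r_3=1$. For $m,m'\ge2$, it reads $k\ge m+1$ if $\bL=\GL_m\times\GL_1^k$, and $k\ge m+m'-1$ if $\bL=\GL_m\times\GL_{m'}\times\GL_1^k$. For $\bL=\GL_1^n$ we recover Ding's theorem.

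The third theorem locates the remaining parameters on the Galois side, for all $(r_a)$. For $a\notin I$, let $F_{I|a}$ be the flag induced by $F$ on $D^{I\cup a}/D^I=D^a$. These are the Hodge flags of the irreducible subquotients of $D_{\rm rig}(\rho)$. The linear relations between paraboline deformations of $D_{\rm rig}(\rho)$, modulo de Rham deformations, form a space $K^+(F)$ (Section \ref{parab}). We say that a non-critical $F$ is \emph{in general position} if $F_{I|a}$ and $F_{I\cup b|a}$ are opposite flags for all $I$ and all distinct $a,b\notin I$ with $r_a\le r_b$. This is a dense open condition, and it is automatic if $r_2=1$.

\begin{thm}\label{C}(Theorem \ref{plus} \& Corollary \ref{blocks})
\begin{itemize}
\item[(1)] If $s\ge3$ and $F$ is in general position, the flags $F_{I|a}$ and the space $K^+(F)$ determine $\bZ F$, hence $\rho$.
\item[(2)] If $s=2$ and $F$ is in general position, the $\bZ$-orbits of non-critical flags with the same data as $F$ form a torus of dimension $r_2-1$.
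\item[(3)] If \eqref{star} holds, every non-critical $\rho$ is determined by $\pi(\rho)$ and the flags $F_{I|a}$.
\end{itemize}
\end{thm}

It is suspected in \cite[Remark 1.10]{He} that paraboline data miss some Hodge parameters. By Theorem \ref{C}, for flags in general position this happens exactly when $s=2$ and $r_2\ge2$. Related reconstruction results are in \cite{Di} and, for semistable representations, in \cite{He2}.

\begin{rmk}
Two statements of \cite{He} need correction.
\begin{itemize}
\item[(1)] \cite[Theorem 1.2 and Remark 1.7]{He} assert that $\ker(t^\flat_D)$ determines certain members of $F$, for instance $F^1$ and $F^2$ when $(r_a)=(2,1,1)$. This fails even up to $\bZ$. In that example $K(F)=0$ for every non-critical $F$ (Remark \ref{211}), whereas the line $F^1\cap D^1$ is arbitrary.
\item[(2)] The infinite fern of \cite[Remark 1.9]{He} holds in general position, but not for all non-critical flags (Remark \ref{nofern}).
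\end{itemize}
\end{rmk}

\begin{rmk}
We do not decide the cases lying between (2) and (3) of Theorem \ref{B}. We do not realize the flags $F_{I|a}$ inside $\Pi_\infty[\fm]$. The subsets outside $\cI$ are the analogues of the very critical subsets of \cite{BD2}, and we attach no constituent to them.
\end{rmk}

The passage from relations between Galois deformations to extra copies of $\pi_0$ is Ding's. Its description by endomorphisms of $D$ is due to Breuil--Ding, and our global input is their theory of Bernstein eigenvarieties \cite{BD1}. To reach a critical point we regard $Q_I$, multiplied by a determinant, as a vector field along the potentially crystalline locus. We control the eigenvariety only outside codimension two, and extend across the rest by normality. Theorem \ref{B}(2) is proved by gluing the flags of a subobject and a quotient by means of a single relation.

\section{Preliminaries}

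\subsection{General notation}

Let $L/\Qp$ be finite, $G=\GL_n(L)$, and let $\Sigma$ be the set of all $[L:\Qp]$ embeddings $L\hookrightarrow E$. We write $\cR$ for the Robba ring of $L$ with coefficients in $E$, and $E[\eps]$ for the dual numbers. The cyclotomic character has Hodge--Tate weight $1$. The space $\Hom(L^\times,E)$ of continuous additive characters has as a basis the valuation and the $\log_\sigma=\sigma\circ\log$, where $\log p=0$. The coefficient of $\log_\sigma$ in $\psi$ is denoted by $\wt_\sigma\psi$. In indices we write $a$ for $\{a\}$ and $ab$ for $\{a,b\}$.

Fix a generic potentially crystalline $\rho$ with weights $h_{1,\sigma}>\dots>h_{n,\sigma}$, and put $\bD=D_{\rm rig}(\rho)$. Then $\bD[1/t]=\bigoplus_a\Delta_a[1/t]$, where $\Delta_a$ is the $p$-adic differential equation of $\br_a$. Each $I\subseteq S$ defines a saturated submodule $\bD_I$. An ordering $u$ of $S$ defines filtrations of $\bD$ and $\bD[1/t]$, indexed by its initial segments. It also cuts $\{1,\dots,n\}$ into consecutive intervals of lengths $r_a$, and we let $a(i)$ be the label of the interval containing $i$.

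For each $\sigma$ we have $D_\sigma=\bigoplus_aD^a_\sigma$, with the flag $F^i_\sigma=\mathrm{Fil}^{-h_{i+1,\sigma}}$. We define $\cI_\sigma$, $Q_{I,\sigma}$ and $K(F_\sigma)$ as in \eqref{defK}. If $I$ is non-critical at $\sigma$, the $\sigma$-weights of $\bD_I$ are $h_{1,\sigma},\dots,h_{r_I,\sigma}$. Weak admissibility is preserved when the flags are moved by $\bL$ or replaced by non-critical ones. So the flags compared in Theorems \ref{B} and \ref{C} all come from Galois representations.

\subsection{Non-critical flags and their subquotients}

Fix $\sigma$, omit it, and let $F$ be non-critical. Let $\fb\subseteq\End(D)$ be the algebra stabilizing $F$. It contains every $Q_I$, and we put $Q_\emptyset=0$. For $Y\in\End(D)$, let $Y^{ab}:D^b\to D^a$ be its block. The components of a vector $v$ and of a linear form $\ell$ are written $v^a$ and $\ell^a$. For $I\subseteq J$, let $F_{I,J}$ be the flag induced on $D^J/D^I=D^{J\setminus I}$, and put
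\[\fb(I,J)=\{Y\in\fb:\ Y(D^I)=0,\ Y(D)\subseteq D^J\}.\]
We call $a\in S$ a \emph{character} if $r_a=1$.

\begin{lem}\label{basic}
\begin{itemize}
\item[(1)] $F_{I,J}$ is non-critical. Taking the diagonal block on $D^{J\setminus I}$ identifies $\fb(I,J)$ with the stabilizer of $F_{I,J}$, and sends $Q_{I\cup T}-Q_I$ to the projector $Q_T$ of $F_{I,J}$. In particular $K(F)$ determines $K(F_{I,J})$.
\item[(2)] Let $I',J'$ lie between $I$ and $J$. If $Y\in\fb(I,J)$ maps $D^{I'}$ into $D^{J'}$, then $Y\in\fb(I,J')+\fb(I',J)$. In particular, for $a\ne b$,
\begin{equation}\label{kerab}
\{Y\in\fb:Y^{ab}=0\}=\fb(\emptyset,S\setminus a)+\fb(b,S).
\end{equation}
\item[(3)] If $C\subseteq S\setminus I$ consists of characters, $\fb(I,I\cup C)$ is spanned by the $Q_{I\cup T}-Q_I$ with $T\subseteq C$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Put $H=D^J\cap F^{r_I}$. The decomposition $D=D^I\oplus H\oplus F^{r_J}$ is compatible with $F$, and $H$ projects isomorphically onto $D^{J\setminus I}$. An element of $\fb(I,J)$ preserves $H$, and it kills $F^{r_J}$ because $D^J\cap F^{r_J}=0$. The assertions follow.

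(2) Write $Y=YQ_{I'}+Y(1-Q_{I'})$.

(3) By (1) we may take $I=\emptyset$ and $C=S$. For $a\ne b$ the scalar $Q_a^{ab}$ is non-zero. So \eqref{kerab} gives $\fb=EQ_a+\fb(\emptyset,S\setminus a)+\fb(b,S)$, and we conclude by induction on $|C|$.
\end{proof}

\begin{rmk}\label{211}
Let $(r_a)=(2,1,1)$ and $C=\{2,3\}$. The three-dimensional spaces $\fb(\emptyset,C)$ and $\fb(1,S)$ meet trivially, since a common element has image in $D^C\cap F^2=0$. Their elements satisfy $Y^{11}=0$, unlike $Q_1$. Hence the seven projectors are independent and $K(F)=0$.
\end{rmk}

\section{Deformations of potentially crystalline $(\varphi,\Gamma)$-modules}

\subsection{Two invariants of a deformation}\label{inv}

We view $\Ext^1(\bD,\bD)=H^1(L,\mathrm{ad}\rho)$ as the space of deformations over $E[\eps]$. Fontaine's operator (see \cite[\S3]{BHS}) is the map
\[\nu=(\nu_\sigma):H^1(L,\mathrm{ad}\rho)\to H^1(L,B^+_{\rm dR}\otimes\mathrm{ad}\rho)\cong\bigoplus_\sigma\fb_\sigma,\]
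normalized so that the twist by $1+\eps\psi$ has $\nu_\sigma=\wt_\sigma\psi$. Its kernel consists of the de Rham deformations. As an endomorphism of $D_\sigma$, $\nu_\sigma(\widetilde\bD)$ is functorial in $\widetilde\bD[1/t]$. If it acts by $w_i$ on $F_\sigma^{i-1}/F_\sigma^i$, the Sen $\sigma$-weights of $\widetilde\bD$ are $h_{i,\sigma}+\eps w_i$.

Inverting $t$ and taking diagonal components gives a second linear map
\[\kappa=(\kappa_a):\Ext^1(\bD,\bD)\to\bigoplus_a\Ext^1(\Delta_a[1/t],\Delta_a[1/t]).\]
Twisting embeds $\Hom(L^\times,E)^S$ in the target, as one sees by taking determinants \cite[\S3.3]{BHS}. By genericity, de Rham deformations over Artinian rings are potentially crystalline. They are obtained by twisting the $\br_a$ by unramified characters and moving the flags, and these choices are independent and unobstructed. In particular $\kappa$ maps $\ker\nu$ onto the space of smooth elements of $\Hom(L^\times,E)^S$.

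Let $u$ be an ordering and $\psi\in\Hom(L^\times,E)^S$. We say that $\widetilde\bD$ has \emph{type $(u,\psi)$} if the filtration of $\bD[1/t]$ attached to $u$ lifts to $\widetilde\bD[1/t]$ with graded pieces $\Delta_a(1+\eps\psi_a)[1/t]$, and the Sen weights are $h_{i,\sigma}+\eps\wt_\sigma\psi_{a(i)}$. Let $\fp_u\subseteq\End(D_\sigma)$ be the parabolic algebra attached to $u$. Let $\fs_{u,\sigma}$ be the space of $Y\in\fb_\sigma\cap\fp_u$ which act by a scalar $w_a$ on each graded piece $D_\sigma^a$, and by $w_{a(i)}$ on $F_\sigma^{i-1}/F_\sigma^i$.

\begin{lem}\label{tangent}
If $\widetilde\bD$ has type $(u,\psi)$, then $\kappa(\widetilde\bD)=\psi$ and $\nu_\sigma(\widetilde\bD)\in\fs_{u,\sigma}$, with $w_a=\wt_\sigma\psi_a$. If the orbit of $F_\sigma$ under the parabolic group of $u$ has codimension at most $1$, then $\dim\fs_{u,\sigma}\le s$.
\end{lem}
\begin{proof}
The first assertion follows from the properties above. The elements of $\fs_{u,\sigma}$ with all $w_a=0$ form the orthogonal of $\fb_\sigma+\fp_u$ for the trace form, whose dimension is the codimension of the orbit. If the orbit is not open, some line $F_\sigma^{i-1}/F_\sigma^i$ occurs in a graded piece $D_\sigma^a$ with $a\ne a(i)$. This imposes the equation $w_a=w_{a(i)}$.
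\end{proof}

\subsection{Paraboline deformations and Hodge parameters}\label{parab}

We again omit $\sigma$ and take $F$ non-critical. Let $\fb_{I|a}\subseteq\End(D^a)$ be the stabilizer of $F_{I|a}=F_{I,I\cup a}$. Lemma \ref{basic}(1) gives isomorphisms $j_{I,a}:\fb_{I|a}\to\fb(I,I\cup a)$. Put
\[K^+(F)=\ker\Big(j=\sum j_{I,a}:\ \bigoplus_{I,\ a\notin I}\fb_{I|a}\to\fb\Big).\]
The deformations preserving the filtration of $\bD$ attached to $u$ have image $\fb\cap\fp_u$ under $\nu$. By Lemma \ref{basic}(2), this is the direct sum of the $\fb(I,I\cup a)$ over the steps of $u$. This explains the description of $K^+(F)$ in the introduction.

The \emph{flag of an ordered basis} is the flag whose member of codimension $i$ omits the first $i$ vectors.

\begin{lem}\label{two}
Let $S=\{a,b\}$ with $r:=r_a\le r_b=:m$, and let $F$ be in general position. There are bases $(e_i)$ of $D^a$ and $(f_k)$ of $D^b$ with the following property. For $\gamma\in(E^\times)^r$, let $F_\gamma$ be the flag of
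\[(e_1,\dots,e_r,\ f_{r+1},\dots,f_m,\ f_r-\gamma_re_r,\dots,f_1-\gamma_1e_1).\]
Then $F=F_{(1,\dots,1)}$, and the $F_\gamma$ are exactly the non-critical flags with the same four induced flags as $F$. Neither $F_{\emptyset|a},F_{b|a}$ nor $F_{\emptyset|b},F_{a|b}$ have a non-zero proper member in common.
\end{lem}
\begin{proof}
We have $F^m=(Q_b-1)D^a$ and $F^r=(F^r\cap D^b)\oplus F^m$. Choose $(e_i)$ adapted to the two opposite flags of $D^a$. Put $f_i=Q_be_i$ for $i\le r$, and let $f_{r+1},\dots,f_m$ be a basis of $F^r\cap D^b$ adapted to $F$. This gives the stated form of $F$. The flags induced by any $F_\gamma$ are
\begin{align*}
F_{\emptyset|a}&=(e_1,\dots,e_r),& F_{b|a}&=(e_r,\dots,e_1),\\
F_{\emptyset|b}&=(f_1,\dots,f_m),& F_{a|b}&=(f_{r+1},\dots,f_m,f_r,\dots,f_1).
\end{align*}
They determine the lines $Ee_i,Ef_i$ for $i\le r$, and the flag $(f_{r+1},\dots,f_m)$. So the same construction, applied to another flag inducing them, yields some $F_\gamma$. For the last assertion, consider which members contain $e_1$ or $f_1$.
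\end{proof}

\begin{thm}\label{plus}
Let $F$ be in general position. Then $j$ is surjective. If $s=2$, then $K^+(F_\gamma)=K^+(F)$ for all $\gamma$. If $s\ge3$, a non-critical $F'$ with $F'_{I|a}=F_{I|a}$ for all $I,a$ and $K^+(F')=K^+(F)$ lies in $\bZ F$.
\end{thm}
\begin{proof}
First let $s=2$. The space $K^+(F_\gamma)$ is determined by the algebra of endomorphisms stabilizing $F_\gamma$, $D^a$ and $D^b$. These are the endomorphisms which multiply $e_i$ and $f_i$ by a common scalar for each $i\le r$, and preserve $\langle f_k,\dots,f_m\rangle$ for each $k>r$. This does not depend on $\gamma$. Since $\bZ$ rescales $\gamma$, Theorem \ref{C}(2) follows.

For $F_\gamma$ we have $j_{\emptyset,a}(X)^{ab}=XQ_a^{ab}$ and $j_{a,b}(X)^{ab}=-Q_a^{ab}X$. Hence, for $i\le r$,
\begin{equation}\label{units}
j_{\emptyset,a}(e_i\otimes e_k^*)^{ab}=\gamma_k\,e_i\otimes f_k^*\quad(k\le i),\qquad j_{a,b}(f_i\otimes f_k^*)^{ab}=-\gamma_i\,e_i\otimes f_k^*\quad(k\ge i).
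\end{equation}
These elements span $\Hom(D^b,D^a)$.

Now let $s$ be arbitrary. By \eqref{units}, \eqref{kerab} and induction on $|J\setminus I|$, each $\fb(I,J)$ is the sum of the $\fb(T,T\cup c)$ with $I\subseteq T\subset T\cup c\subseteq J$. In particular $j$ is surjective. The same holds for $F'$, which is also in general position. So there is a linear isomorphism $\Phi:\fb\to\fb'$ with $\Phi j=j'$. It preserves diagonal blocks and carries $\fb(I,J)$ to $\fb'(I,J)$.

For distinct $a,b\notin I$, the map $\fb(I,I\cup ab)\to\Hom(D^b,D^a)$ is onto, because a non-critical flag lies in the open orbit of the stabilizer of $D^b$. By \eqref{kerab} there is thus an automorphism $\Phi_{ab}$ of $\Hom(D^b,D^a)$ with $\Phi(Y)^{ab}=\Phi_{ab}(Y^{ab})$. We claim that it is scalar if $s\ge3$.

Suppose $r_a\le r_b$, and apply Lemma \ref{two} to $F_{I,I\cup ab}$, so that $F'_{I,I\cup ab}=F_\gamma$ for some $\gamma$. By \eqref{units}, $\Phi_{ab}$ multiplies $e_i\otimes f_k^*$ by $\gamma_{\min(i,k)}$. So $\gamma_1$ is the only eigenvalue whose eigenspace contains a subspace $e\otimes(D^b)^*$ with $e\neq0$, and it is independent of $I$. Let $H\subseteq D^a$ be the sum of the images of the maps in $\mathrm{Im}(\Phi_{ab}-\gamma_1)$. If $\Phi_{ab}$ is not scalar, then $H=\langle e_i,\dots,e_r\rangle$, where $i$ is the first index with $\gamma_i\ne\gamma_1$. Thus $H$ is a non-zero proper member of $F_{I|a}$, for every $I$ avoiding $a$ and $b$. Taking $I=\emptyset$ and $I=\{c\}$ for a third index $c$ contradicts the last assertion of Lemma \ref{two} for the pair $\{a,c\}$. So $\gamma$ is constant, $\Phi_{ab}=\gamma_1$ and $\Phi_{ba}=\gamma_1^{-1}$.

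Finally let $\ell,\ell'$ be linear forms with kernels $F^1,F'^1$. Then $\ell^a=z_a\ell'^a$ for some $z=(z_a)\in\bZ$. For $v\in D^a$ we have $v\otimes\ell=j_{\emptyset,a}(v\otimes\ell^a)$, so $\Phi(v\otimes\ell)=z_av\otimes\ell'$. This gives $\Phi_{ab}=z_a/z_b$. Therefore $\Phi=\mathrm{Ad}(z)$ and $F'=zF$.
\end{proof}

\begin{rmk}\label{nofern}
For $(r_a)=(2,2)$, the flag of $(e_1,e_2,f_1-e_1,f_2-e_2)$ is non-critical. The plane $\langle e_2,f_2\rangle$ is stable under the image of $j$ but not under $\fb$. So here the paraboline deformations do not span $\Ext^1(\bD,\bD)$.
\end{rmk}

\section{Locally analytic representations}

\subsection{Construction of $\pi(\rho)$}\label{constr}

Put $\lambda_{i,\sigma}=h_{i,\sigma}+i-1$. An ordering $u$ defines a standard parabolic subgroup $P=MN$ of $G$, with opposite $\overline P$. Let $\fg$, $\fp$, $\fz$ be the Lie algebras of $G$, $P$ and the centre of $M$, tensored over $\Qp$ with $E$. We write $L(\mu)$ and $L_M(\mu)$ for the simple modules of highest weight $\mu$. Let $\pi_u$ be the cuspidal representation of $M$ attached to the $\br_a$ in the order $u$, twisted so that
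\[\pi_0=L(\lambda)\otimes(\Ind_{\overline P}^G\pi_u)^\infty,\]
with unnormalized induction. By genericity $\pi_0$ is irreducible. Put $U=L_M(\lambda)\otimes\pi_u$. For $\XX$ in $\mathcal O^{\fp}_{\rm alg}$ with restricted dual $\XX^*$, put $\cG(\XX)=\mathcal F^G_{\overline P}(\XX^*,\pi_u)$. This is the functor of Orlik--Strauch \cite{OS}, made covariant, and it is exact.

For $\psi\in\Hom(L^\times,E)^S$, let $E_\psi$ be $E[\eps]$ with $M$ acting by $1+\eps\sum_a\psi_a\circ\det_a$. Put
\[U_\psi=U\otimes E_\psi,\qquad \MM_\psi=\mathrm U(\fg)\otimes_{\mathrm U(\fp)}(L_M(\lambda)\otimes E_\psi),\qquad \MM=\MM_\psi/\eps\MM_\psi.\]
Let $\TT_\psi$ be the quotient of $\MM_\psi$ by the largest submodule meeting $L_M(\lambda)\otimes E_\psi$ trivially. Let $I^G_{\overline P}(U_\psi)$ be the closed subrepresentation of the locally analytic induction $\Ind^G_{\overline P}U_\psi$ generated by $C_c^\infty(N,U_\psi)$. The latter space generates the $\fg$-module $\TT_\psi\otimes C_c^\infty(N,\pi_u)$.

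We write $J_P$ for Emerton's Jacquet functor twisted by the inverse of the modulus character. Let $V$ be the space of locally analytic vectors of an admissible Banach representation. By \cite[Theorem 3.5.6]{Em1}, $M$-maps $U_\psi\to J_P(V)$ correspond to $(\fg,P)$-maps $\MM_\psi\otimes C_c^\infty(N,\pi_u)\to V$, and likewise for $U$ and $\MM$. We use two adjunction theorems, in both of which the bijection is given by restriction.
\begin{itemize}
\item[(A1)] \cite[Theorem 0.13]{Em2} The $G$-maps $I^G_{\overline P}(U_\psi)\to V$ correspond to the $(\fg,P)$-maps $\TT_\psi\otimes C_c^\infty(N,\pi_u)\to V$.
\item[(A2)] \cite[Proposition 4.2]{Br2} The $G$-maps $\cG(\XX)\to V$ correspond to the $(\fg,P)$-maps $\XX\otimes C_c^\infty(N,\pi_u)\to V$.
\end{itemize}

For each non-empty $I$, fix an ordering $u$ having $I$ as an initial segment. Let $\psi_{I,\sigma}$ have components $\log_\sigma$ for $a\in I$ and $0$ for $a\notin I$. For $I\ne S$, let $\alpha$ be the simple root indexed by $(r_I,\sigma)$, and put $\cC_{I,\sigma}=\cG(L(s_\alpha\cdot\lambda))$. By genericity, these representations are absolutely irreducible and pairwise non-isomorphic \cite{OS}, \cite[\S\S2, 6]{Br1}.

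\begin{lem}\label{shape}
Let $I\ne S$, $\psi=\psi_{I,\sigma}$ and $\TT=\TT_\psi$. Then $I^G_{\overline P}(U_\psi)$ is uniserial with constituents $\pi_0,\cC_{I,\sigma},\pi_0$, and $\cG(\TT/\eps\TT)$ is a non-split extension of $\pi_0$ by $\cC_{I,\sigma}$.
\end{lem}
\begin{proof}
Every non-zero submodule of $\TT$ meets $L_M(\lambda)\otimes E_\psi$. So the socle of $\TT$ is $\eps\TT\cong L(\lambda)$. Let $\TT'$ be the kernel of $\eps$. Then $\TT/\TT'\cong L(\lambda)$, and the contravariant form shows that $\TT'/\eps\TT$ is self-dual.

Let $v$ be the highest weight generator, $x_\beta,y_\beta$ the Chevalley generators, and $m_\beta=\langle\lambda,\beta^\vee\rangle+1$. The radical $\TT'/\eps\TT$ of $\TT/\eps\TT$ is generated by the vectors $y_\beta^{m_\beta}v$. For $\beta\ne\alpha$ these are singular in $\MM_\psi$, hence zero in $\TT$. On the other hand $x_\alpha y_\alpha^{m_\alpha}v=m_\alpha\eps y_\alpha^{m_\alpha-1}v\ne0$ in $\TT$. So $\TT'/\eps\TT$ is a non-zero self-dual highest weight module, and it equals $L(s_\alpha\cdot\lambda)$.

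The representation $W=I^G_{\overline P}(U_\psi)$ surjects onto $I^G_{\overline P}(U)=\pi_0$, with kernel $W'\subseteq\Ind^G_{\overline P}(\eps U)$ containing $\eps W=\pi_0$. Consider the functions all of whose translates have Taylor expansion at $1$ in the completion of $\TT\otimes\pi_u$. They form a closed subrepresentation containing $C_c^\infty(N,U_\psi)$, hence $W$. Its intersection with $\Ind^G_{\overline P}(\eps U)$ is $\cG(\TT')$, by the definition of that functor. So $\pi_0\subseteq W'\subseteq\cG(\TT')$. Now $W'$ contains a copy of the $\fg$-module $\TT'$, which is not locally finite and has its socle in $\pi_0$. It follows that $W'=\cG(\TT')$ and that $W'$ has no retraction onto $\pi_0$.

Both $W/\pi_0$ and $\cG(\TT/\eps\TT)$ are generated by the $N$-stable subspace $C_c^\infty(N,U)$, on which $\fz$ acts by $\lambda$. The representation $\Ind^G_{\overline P}(L_M(s_\alpha\cdot\lambda)\otimes\pi_u)$, which contains $\cC_{I,\sigma}$, has no such non-zero subspace. Indeed its functions would vanish at $1$, because $s_\alpha\cdot\lambda\neq\lambda$ on $\fz$, and hence on the dense set $\overline PN$. So neither extension splits.
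\end{proof}

For $I\in\cI_\sigma$ put
\[W_{I,\sigma}=\begin{cases}I^G_{\overline P}(U_{\psi_{I,\sigma}})&\text{if $I$ is non-critical at $\sigma$,}\\ \pi_0\oplus\cG(\TT_{\psi_{I,\sigma}}/\eps\TT_{\psi_{I,\sigma}})&\text{otherwise.}\end{cases}\]
In particular $W_{S,\sigma}=\pi_0\otimes(1+\eps\log_\sigma\det)$. In each case there is a surjection $\mathrm{pr}:W_{I,\sigma}\to\pi_0$ whose kernel contains the subrepresentation $\pi_0$. In the critical case $\mathrm{pr}$ is defined through the second summand. Let $\widetilde\pi$ be the sum of all the $W_{I,\sigma}$ amalgamated over $\pi_0$. It sits in an exact sequence
\[0\to\pi_1(\rho)\to\widetilde\pi\to\pi_0\otimes\bigoplus_\sigma E^{\cI_\sigma}\to0,\]
which defines $\pi_1(\rho)$ and a map $\zeta:\bigoplus_\sigma E^{\cI_\sigma}\to\Ext^1_G(\pi_0,\pi_1(\rho))$. We define $\pi(\rho)\subseteq\widetilde\pi$ to be the preimage of $\pi_0\otimes K$, where $K=\bigoplus_\sigma K(F_\sigma)$.

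For non-critical $\rho$, the class of $W_{I,\sigma}$ is $\zeta_u(\psi_{I,\sigma})$ in the notation of \cite[\S4]{He}. The map $t_D^\flat$ defined there sends it to $(0,Q_{I,\sigma})$, and sends the smooth characters isomorphically onto the first summand of its target. Hence $\ker(t_D^\flat)=\zeta(K)$ and $\pi(\rho)=\pi^\flat_{\min}(\bD)$.

\begin{pro}\label{classif}
The socle of $\pi(\rho)$ is the sum of $\pi_0$ and of the $\cC_{I,\sigma}$ with $I\in\cI_\sigma$ critical. The isomorphism class of $\pi(\rho)$ is equivalent to the following data: $\br$, $\bh$, the sets $\cI_\sigma$ with their critical elements, and the spaces $K(F_\sigma)$ up to rescaling the critical coordinates. It is unchanged when each $F_\sigma$ is moved by $\bL$.
\end{pro}
\begin{proof}
The map $\zeta$ is injective. Indeed, if $\zeta(c)=0$, pushing forward to $\cC_{I,\sigma}$ gives $c_{I,\sigma}=0$ for $I\ne S$ by Lemma \ref{shape}, and then the action of the centre gives $c_{S,\sigma}=0$. So $\pi(\rho)$ and $\pi_1(\rho)$ have the same socle, which Lemma \ref{shape} computes.

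One recovers $\pi_1(\rho)$ as the largest subrepresentation which contains the socle and in which $\pi_0$ occurs once. It is the direct sum of the critical $\cC_{I,\sigma}$ and of one indecomposable representation, and it is multiplicity free. Its automorphisms are therefore given by one scalar on each summand. The isomorphism class of $\pi(\rho)$ is that of the pair $(\pi_1(\rho),\zeta(K))$, which gives the second assertion. Finally, replacing $F_\sigma$ by $lF_\sigma$ with $l\in\bL$ conjugates all the $Q_{I,\sigma}$ by $l$.
\end{proof}

\subsection{The $p$-adic Hodge parameters determined by $\pi(\rho)$}

We omit $\sigma$. All flags in this subsection are non-critical, and primes denote objects attached to $F'$.

\begin{lem}\label{rigid}
If $S$ contains at least $\max_ar_a$ characters, the stabilizer of $F$ in $\bL$ consists of scalars, and the map $\fb\to\bigoplus_a\End(D^a)$ taking diagonal blocks is onto.
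\end{lem}
\begin{proof}
Let $C$ be the set of characters. An element $l$ of the stabilizer commutes with all $Q_I$. As $Q_a^{ac}\ne0$ for $a,c\in C$, it is scalar on $D^C$. As $Q_C$ is injective on each $D^b$, it is scalar on $D$. A block diagonal $X$ which is orthogonal to $\fb$ for the trace form is a nilpotent element of $\fb$. Then $1+X$ stabilizes $F$, so $X=0$.
\end{proof}

\begin{lem}\label{glue}
Let $b\ne d$ in $S$, and let $C\subseteq S\setminus bd$ be a set of $k\ge r_b+r_d-1$ characters.
\begin{itemize}
\item[(1)] The map $\fb(b,b\cup C)\to\Hom(D^d,D^b)$, $Y\mapsto Y^{bd}$, is onto.
\item[(2)] If $K(F)=K(F')$, and $F,F'$ induce the same flags on $D^{S\setminus b}$ and on $D/D^d$, then $F=F'$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Take $v\in D^{b\cup C}\cap F^k$ and a form $\ell$ vanishing on $D^b+F^{r_b+r_d}$. The components $v^b$ and $\ell^d$ can be chosen freely. Since $\ell$ kills $F^{k+1}$, we have $v\otimes\ell\in\fb(b,b\cup C)$.

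(2) The flag $F$ is determined by the complement $F^{n-r_b}$ of $D^{S\setminus b}$ and by the flags on $D^{S\setminus b}$ and $D/D^{S\setminus b}$. Hence $F'=gF$ with $g=1+X$ and $X\in\Hom(D^b,D^{S\setminus b})$. As the two complements agree modulo $D^d$, we have $X\in\Hom(D^b,D^d)$. To prove $X=0$ we may restrict to $D^{bd\cup C}$, and so assume $S=bd\cup C$.

Let $\cJ=\{b\cup T:T\subseteq C\}$. By (1) there is $Z\in Q_b+\fb(b,b\cup C)$ with $Z^{bd}=0$. By Lemma \ref{basic}(3),
\[Z=\sum_{I\in\cJ}c_IQ_I\qquad\text{with}\quad\sum_{I\in\cJ}c_I=1.\]
We claim that $Z$ is also a combination of the $Q_I$ with $I\notin\cJ$. It is the identity on $D^b$ and maps $D^d$ into $D^C$. So $ZQ_d\in\fb(\emptyset,C)$. Moreover $Y=(1-Z)(1-Q_d)$ lies in $\fb(d,S)$ and maps $D^{bd}$ into $D^{d\cup C}$. Thus $Y\in\fb(d,d\cup C)+\fb(bd,S)$ by Lemma \ref{basic}(2). Since $Z=ZQ_d+Q_S-Q_d-Y$, the claim follows from Lemma \ref{basic}(3).

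Put $\widetilde Q_I=g^{-1}Q'_Ig$, the projector onto $g^{-1}D^I$ along $F^{r_I}$. It equals $Q_I$ for $I\notin\cJ$. The $\widetilde Q_I$ satisfy the same relations as the $Q_I$, so the claim gives $Z=\sum_{I\in\cJ}c_I\widetilde Q_I$. Hence $Z$ is the identity on $g^{-1}D^b=(1-X)D^b$. But the image of $Z$ lies in $D^{b\cup C}$. This forces $X=0$.
\end{proof}

\begin{thm}\label{torelli}
Assume \eqref{star}. If $K(F)=K(F')$, then $F'\in\bL F$. Moreover the $Q_I$ span the space $\fb^0$ of elements of $\fb$ with scalar diagonal blocks, which has dimension $\frac{n(n+1)}2-\sum_a(r_a^2-1)$.
\end{thm}
\begin{proof}
Let $C$ be the set of characters and $k=|C|$. We argue by induction on $s$. We include the cases $C=S$ with $s\le2$, where the non-critical flags form one $\bL$-orbit.

Suppose first that $S\setminus C=\{b\}$. Put $m=r_b$, so that $k\ge m+1$. By induction, after moving $F'$ by $\bL$, we have $F'_{\emptyset,C}=F_{\emptyset,C}$ and $F'_{b,S}=zF_{b,S}$ for a diagonal $z\in\GL(D^C)$. Let $v$ span $D^C\cap F^{k-1}$, and let $\ell$ have kernel $D^b+F^{m+1}$. Since $k-1\ge m$, the map $v\otimes\ell$ lies in $\fb(\emptyset,C)\cap\fb(b,S)$. Hence
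\[v\otimes\ell=\sum_{T\subseteq C}c_TQ_T=\sum_{T\subseteq C}c'_T(Q_{b\cup T}-Q_b)\]
for suitable coefficients. The second equality holds for $F'$ as well. Taking its diagonal block on $D^C$ shows that $z$ commutes with $v\otimes\ell|_{D^C}$. All entries of this matrix are non-zero, because $C\setminus a$ and $b\cup a$ are non-critical for every $a\in C$. So $z$ is scalar.

Now $F^k$ is the graph of an injection $D^b\to D^C$ with image $F_{b,S}^{k-m}$. Moving $F'$ by $\GL(D^b)$, we get $F'^k=F^k$. For $i\le k$ we have $F^i=F^k+F^i_{\emptyset,C}$. For $i\ge k$, $F^i$ is the preimage of $F_{b,S}^{i-m}$ in $F^k$. Thus $F'=F$.

In the other cases take $b=1$ and $d=2$. Either all indices are characters, or neither $b$ nor $d$ is one. So the induction hypothesis applies to $S\setminus b$ and $S\setminus d$. It gives block diagonal elements carrying $F_{\emptyset,S\setminus b}$ to $F'_{\emptyset,S\setminus b}$ and $F_{d,S}$ to $F'_{d,S}$. By Lemma \ref{rigid} for $F_{d,S\setminus b}$, they agree on $D^{S\setminus bd}$ up to a scalar. After rescaling they define one element of $\bL$, and Lemma \ref{glue}(2) concludes.

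We turn to $\fb^0$. It contains the $Q_I$, and Lemma \ref{rigid} gives its dimension. Let $Y\in\fb^0$. If $C=S$, use Lemma \ref{basic}(3). If $S\setminus C=\{b\}$, subtract a scalar to get $Y^{bb}=0$. Then $Y\in\fb(\emptyset,C)+\fb(b,S)$, and Lemma \ref{basic}(3) applies again. Otherwise, use Lemma \ref{glue}(1) to reduce to $Y^{bd}=0$. By \eqref{kerab}, $Y=Y_1+Y_2$ with $Y_1\in\fb(\emptyset,S\setminus b)$ and $Y_2\in\fb(d,S)$. By Lemma \ref{rigid} we can move an element of $\fb(d,S\setminus b)$ from $Y_1$ to $Y_2$ so that $Y_1^{aa}=0$ for $a\ne b,d$. Since $Y_1^{bb}=0$ and $Y_2^{dd}=0$, both terms now lie in $\fb^0$, and induction applies.
\end{proof}

\begin{cor}\label{blocks}
Assume \eqref{star}. If $K(F)=K(F')$ and $F_{I|a}=F'_{I|a}$ for all $I,a$, then $F'\in\bZ F$.
\end{cor}
\begin{proof}
Write $F'=lF$ with $l\in\bL$, and let $r_b>1$. For a set $T$ of characters, let $\ell_T$ have kernel $D^T+F^{|T|+1}$. Since $l_b$ fixes $F_{T|b}$, it has $\ell_T^b$ as an eigenvector. Let $|T|\le r_b-2$, and let $a,c\notin T$ be distinct characters. The forms $\ell_T,\ell_{T\cup a},\ell_{T\cup c}$ are pairwise non-proportional and lie in the plane $(D^T+F^{|T|+2})^\perp$, which restricts injectively to $D^b$. So their eigenvalues agree. Along a chain of sets $T$ of sizes $0,\dots,r_b-1$, the $\ell_T^b$ form a basis of $(D^b)^*$. Hence $l_b$ is scalar.
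\end{proof}

\section{Local-global compatibility}

\subsection{Patched Bernstein eigenvarieties}

Assume $p\nmid2n$, and let $R_\infty$ and $\Pi_\infty$ be as in \cite[\S2]{CEG}. Let $\FX$ be the rigid generic fibre of $R_\infty$, and $\Pi\subseteq\Pi_\infty$ the space of locally $R_\infty$-analytic vectors. A point $z\in\FX$ gives an ideal $\fm_z$ and a local Galois representation $\rho_z$. We extend scalars to residue fields without comment. Fix $x\in\FX(E)$ with $\rho_x=\rho$, and an embedding $\iota:\pi_0\hookrightarrow\Pi[\fm_x]$. No condition is imposed on the flags.

The potentially crystalline locus of $\FX$ with the weights and inertial type of $\rho$ is smooth \cite{Ki}. Let $\cY=\mathrm{Sp}\,A$ be a connected affinoid neighbourhood of $x$ in this locus, which we shrink freely. For $z\in\cY$, the representation $\rho_z$ is generic with Weil--Deligne representation $\bigoplus\br_a\otimes\chi_{z,a}$. Here $\chi_z$ is an analytic family of unramified characters of $(L^\times)^S$ with $\chi_x=1$. By Section \ref{inv}, $T_z\cY$ is the kernel of $\nu$ on $T_z\FX$, the map $z\mapsto\chi_z$ is smooth, and Schubert conditions on the flags cut out subsets of $\cY$ of the expected codimension.

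By \cite{BC}, the $D_\sigma^a$ and $F^i_\sigma$ form vector bundles on $\cY$, and $D_{\rm dR}$ trivializes $D_{\rm dif}$ of the family compatibly with base change. Hence $\nu$ is a morphism of vector bundles on $\cY$. From \cite[\S4, Proposition 4.33]{CEG} we use:
\begin{itemize}
\item[(P)] For $z\in\cY$, the locally algebraic vectors of $\Pi[\fm_z]$ form the irreducible representation attached to $\rho_z$. The ideal of the potentially crystalline locus kills the image of every $G$-map $\pi_0\to\Pi$.
\end{itemize}

Fix an ordering $u$. Let $M^1$ be the derived group of $M$, and $\cW$ the character space of $M/M^1=(L^\times)^S$. For an $M$-dominant integral weight $\mu$, put
\[B_\mu=\Hom_{M^1}\big(L_M(\mu)\otimes\pi_u,\ J_P(\Pi)\big).\]
The following facts are due to Breuil--Ding \cite[Theorems 1.6, 1.7 and \S\S3.3, 6.4]{BD1}; see \cite[\S5.1]{He} for patching at one place. We have pulled their objects back along the finite \'etale map from $\cW$ to their parameter space.
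\begin{itemize}
\item[(E1)] The dual of $B_\mu$ is the space of sections of a coherent sheaf $\cM_\mu$ on $\FX\times\cW$. This sheaf is Cohen--Macaulay, and its schematic support $\cE_\mu$ is reduced of pure dimension $\dim\cY+s[L:\Qp]$.
\item[(E2)] For a Zariski dense set of $(z,\chi)\in\cE_\mu$, the module $D_{\rm rig}(\rho_z)$ has a filtration with graded pieces $\mathbf E_a(\chi_a)$, in the order $u$. Here $\mathbf E_a$ is de Rham, with Weil--Deligne representation $\br_a$ and with weights $\mu_{i,\sigma}-i+1$ for $a(i)=a$.
\item[(E3)] If $z\in\cY$ and $(v,\psi)$ is a tangent vector of $\cE_\lambda$ at $(z,\chi_z)$, the deformation of $D_{\rm rig}(\rho_z)$ given by $v$ has type $(u,\psi)$.
\end{itemize}
We write $\cM=\cM_\lambda$ and $\cE=\cE_\lambda$.

We need some quotients of $\cM$. Through Emerton's canonical lifting $J_P(\Pi)\to\Pi^{N_0}$, where $N_0\subset N$ is compact open, an element $\phi\in B_\lambda$ and a vector of $\pi_u$ define a $\fg$-map
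\[\mathrm U(\fg)\otimes_{\mathrm U([\fp,\fp])}L_M(\lambda)\to\Pi.\]
Given a quotient $\XX$ of the source, we say that $\phi$ \emph{factors through} $\XX$ if these maps do for all vectors of $\pi_u$. The $\phi$ all of whose $(L^\times)^S$-translates factor through $\XX$ form a closed subspace, stable under $R_\infty$ and $(L^\times)^S$. By \cite[Lemma 3.6]{ST} it is dual to a coherent quotient $\cM(\XX)$ of $\cM$. This applies to $\XX=L(\lambda)$. It also applies to $\XX=\TT_\psi$ for non-smooth $\psi$, and this quotient depends only on the line spanned by the derivative of $\psi$.

The representation $\pi_u$ occurs once in the smooth Jacquet module of $(\Ind^G_{\overline P}\pi_u)^\infty$, and the same holds after twisting by $\chi_z$. So by (P) the fibre of $\cM(L(\lambda))$ at $(z,\chi_z)$ is a line for every $z\in\cY$. Thus $z\mapsto(z,\chi_z)$ embeds $\cY$ in $\cE$, and $\cM(L(\lambda))|_\cY$ is a line bundle. We fix a local section $m$ of $\cM$ which generates it, normalized so that $\iota$ takes the value $1$ on $m$.

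\subsection{Main results on local-global compatibility}

Let $W$ be a representation with a surjection $\mathrm{pr}:W\to\pi_0$, and let $v\in T_x\FX$. We say that a $G$-map $f:W\to\Pi$ has \emph{direction} $v$ if
\[y\circ f=v(y)\,\iota\circ\mathrm{pr}\qquad\text{for all }y\in\fm_x.\]

\begin{pro}\label{key}
\begin{itemize}
\item[(1)] If a map $\pi_0\to\Pi$ has direction $v$, then $\nu(v)=0$. Conversely, such a map exists if $\nu(v)=0$ and $\kappa(v)=0$.
\item[(2)] Let $I\in\cI_\sigma$. There are $v_{I,\sigma}\in T_x\FX$ and a map $f_{I,\sigma}:W_{I,\sigma}\to\Pi$ of direction $v_{I,\sigma}$ which extends $\iota$, such that $\nu(v_{I,\sigma})=Q_{I,\sigma}$, and $\kappa(v_{I,\sigma})$ is $\psi_{I,\sigma}$ if $I$ is non-critical at $\sigma$ and $0$ otherwise.
\end{itemize}
\end{pro}
\begin{proof}
We begin with a remark. Let $\phi_0+\eps\phi_1:\cM\to E[\eps]$ be linear along a tangent vector $(v,\psi)$ at $(z,\chi_z)$. Then $y\phi_1=v(y)\phi_0$ for $y\in\fm_z$, and $e+\eps e'\mapsto\phi_1(e)+\phi_0(e')$ is an $M$-map
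\begin{equation}\label{Mmap}
U_\psi\otimes\chi_z\to J_P(\Pi[\fm_z^2]).
\end{equation}

The first assertion of (1) follows from (P). For the second, $(v,0)$ is tangent to $\cY\subseteq\cE$. Compose $\cM\to\cM(L(\lambda))|_\cY=Am$ with the corresponding map $A\to E[\eps]$, and apply (A2) to $\phi_1$.

For (2), take the ordering $u$ attached to $I$, and put $\TT=\TT_{\psi_{I,\sigma}}$.

\emph{Step 1: the eigenvariety outside codimension two.} Let $\cY'\subseteq\cY$ be the Zariski open set on which each flag lies in an orbit of codimension at most $1$ of the parabolic group of $u$. Its complement has codimension at least $2$. By (E3) and Lemma \ref{tangent}, a tangent vector $(v,\psi)$ of $\cE$ at a point $z\in\cY$ satisfies $\psi=\kappa(v)$. Hence $\nu$ embeds $T_z\cE/T_z\cY$ in $\bigoplus_{\tau\in\Sigma}\fs_{u,\tau}$. For $z\in\cY'$ this space has dimension at most $s[L:\Qp]$. By (E1), $\cE$ is smooth along $\cY'$, and $\cM$ is locally free there. Moreover $\nu$ identifies the normal bundle of $\cY'$ in $\cE$ with a subbundle of $\bigoplus_\tau\End(D_\tau)$, with fibres $\bigoplus_\tau\fs_{u,\tau}$.

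\emph{Step 2: general points.} Let $\cY''\subseteq\cY'$ be the set of non-critical $z$ such that, for every $J$, the character $\prod_{a\in J}\det(\br_a\otimes\chi_{z,a})$ occurs once in the $r_J$-th exterior power of the Weil--Deligne representation. It is Zariski dense, because the $\chi_{z,a}$ vary independently. We claim that for $z\in\cY''$, the $(\fg,P)$-map attached to any map \eqref{Mmap} factors through $\TT_\psi$.

Suppose not. A composition series of $\ker(\MM_\psi\to\TT_\psi)$ yields a constituent $L(\mu)$ and a non-zero $(\fg,P)$-map $L(\mu)\otimes C_c^\infty(N,\pi_u\otimes\chi_z)\to\Pi[\fm_z^2]$. Hence $(z,\chi_z)\in\cE_\mu$. The weight $\lambda-\mu$ is a sum of positive roots, at least one of which occurs in $N$. So for some initial segment $J$ of $u$ and some $\tau$,
\begin{equation}\label{ineq}
\sum_{i\le r_J}\mu_{i,\tau}<\sum_{i\le r_J}\lambda_{i,\tau}.
\end{equation}
Let $\delta_\mu$ be the character with smooth part $\prod_{a\in J}\det\br_a$ and weights $\sum_{i\le r_J}(\mu_i-i+1)$. The locus of $(z',\chi)\in\cE_\mu$ at which there is a non-zero map
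\[\cR\Big(\delta_\mu\prod_{a\in J}\chi_a^{r_a}\Big)\to\textstyle\bigwedge^{r_J}D_{\rm rig}(\rho_{z'})\]
is dense by (E2). It is closed, since $(\varphi,\Gamma)$-cohomology is perfect and commutes with base change \cite[\S4.4]{KPX}. So there is such a map at $(z,\chi_z)$. By the multiplicity one condition it lands in $\det D_{\rm rig}(\rho_z)_J$, which is $\cR(\delta_\lambda\prod_{a\in J}\chi_{z,a}^{r_a})$ by non-criticality. A non-zero map between rank one modules forces the weights of the source to be at least those of the target. This contradicts \eqref{ineq} and proves the claim.

For $\psi=0$ the claim shows that $\cM$ and $\cM(L(\lambda))$ have the same fibre at $z$. So $\cM$ has rank one along $\cY'$, and $m$ generates it there.

\emph{Step 3: a vector field.} Choose bases of the bundles $D^I_\sigma$ and $D_\sigma/F_\sigma^{r_I}$ on $\cY$. Let $\gamma$ be the matrix of the natural map from the first to the second, and let $q$ be the composite
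\[D_\sigma\to D_\sigma/F_\sigma^{r_I}\xrightarrow{\ \mathrm{adj}(\gamma)\ }D^I_\sigma\subseteq D_\sigma.\]
Where $\det\gamma\ne0$, $q$ is $\det\gamma$ times the projector onto $D^I_\sigma$. Where $\gamma$ has corank one, its adjugate is a non-zero map from its cokernel to its kernel. Since $I\in\cI_\sigma$, we can therefore arrange that $q(x)=Q_{I,\sigma}$ and that $q$ vanishes nowhere. Then $\det\gamma(x)$ is $1$ or $0$, according as $I$ is non-critical or critical.

Let $R$ be the ring of an affinoid neighbourhood of $x$ in $\cE$ such that $A=R/\mathfrak q$. On $\cY''$ we have $q\in\fs_{u,\sigma}$. By Step 1 and density, $q$ is a section of the normal bundle over $\cY'$. The module $\Hom_A(\mathfrak q/\mathfrak q^2,A)$ is reflexive, so this section extends to $\cY$. As $\cY$ is smooth, it comes from a continuous derivation $\xi:R\to A$, and $\nu(\xi)=q$ on all of $\cY$. Since $q$ vanishes nowhere, $\xi$ is nowhere tangent to $\cY$. Thus
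\[R\to A[\eps],\qquad y\mapsto\bar y+\eps\xi(y),\]
is surjective. By Lemma \ref{tangent}, the $\cW$-component of $\xi(z)$ is $\det\gamma(z)\,\psi_{I,\sigma}$ modulo smooth characters. This holds on $\cY''$, hence on $\cY$.

\emph{Step 4: the sheaf along the vector field.} Let $\mathcal N$ be the quotient of $\cM\otimes_RA[\eps]$ by its $A$-torsion. By Step 2, the map $A[\eps]\to\mathcal N$ given by $m$ is an isomorphism over $\cY'$. Being torsion-free, $\mathcal N$ embeds in its module of sections over $\cY'$. By normality of $A$, that module is $A[\eps]m$. So $\mathcal N=A[\eps]m$, and we obtain a surjection
\[\theta:\cM\to A[\eps].\]
Modulo $\eps$ it is the map $\cM\to\cM(L(\lambda))|_\cY$, as the two agree over $\cY'$. By Steps 2 and 3, its specialization at each point of $\cY''$ factors through $\cM(\TT)$. Since $\cY''$ is dense and $A$ is reduced, $\theta$ itself factors through $\cM(\TT)$.

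\emph{Step 5: specialization at $x$.} For $w\in T_x\cY$, compose $\theta$ with the map
\[A[\eps]\to E[\eps],\qquad y+\eps y'\mapsto y(x)+\eps\big(w(y)+y'(x)\big).\]
The result $\phi_0+\eps\phi_1$ is linear along $\xi(x)+w=:(v_{I,\sigma},\psi)$, and $\phi_0$ corresponds to $\iota$. We choose $w$ so that $\psi=\det\gamma(x)\,\psi_{I,\sigma}$. Then $\nu(v_{I,\sigma})=Q_{I,\sigma}$, and $\kappa(v_{I,\sigma})=\psi$ by (E3).

If $I$ is non-critical, the map \eqref{Mmap} factors through $\TT$, and (A1) gives $f_{I,\sigma}$. If $I$ is critical, then $\psi=0$, so $\fz$ acts by $\lambda$ on the image of $\phi_1$. Hence $\phi_1$ factors through $\TT/\eps\TT$. Now (A2) gives a map $\cG(\TT/\eps\TT)\to\Pi[\fm_x^2]$, and we let $f_{I,\sigma}$ be its sum with $\iota$. In both cases the identity $y\phi_1=v_{I,\sigma}(y)\phi_0$ shows that the direction is $v_{I,\sigma}$.
\end{proof}

\begin{thm}\label{lgc}
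The embedding $\iota$ extends to an embedding $\pi(\rho)\hookrightarrow\Pi[\fm_x]$. For the resulting embedding of $\pi_1(\rho)$, the kernel of
\[\bigoplus_\sigma E^{\cI_\sigma}\xrightarrow{\ \zeta\ }\Ext^1_G(\pi_0,\pi_1(\rho))\to\Ext^1_G(\pi_0,\Pi[\fm_x])\]
is exactly $K$.
\end{thm}
\begin{proof}
The maps $f_{I,\sigma}$ glue to $f:\widetilde\pi\to\Pi$, which sends $\pi_1(\rho)$ into $\Pi[\fm_x]$. If $f$ killed a critical $\cC_{I,\sigma}$, we would get a map $\pi_0\to\Pi$ of direction $v_{I,\sigma}$. This contradicts Proposition \ref{key}(1), as $Q_{I,\sigma}\ne0$. So $f$ is injective on the socle of $\pi(\rho)$.

For $c=(c_{I,\sigma})$, let $\widetilde\pi_c$ be the extension of $\pi_0$ by $\pi_1(\rho)$ with class $\zeta(c)$. On it, $f$ has direction $v_c=\sum c_{I,\sigma}v_{I,\sigma}$. Let $c\in K$. Then $\nu(v_c)=0$. The block $Q_{I,\sigma}^{aa}$ is the identity if $I$ is non-critical and contains $a$, and it is zero otherwise. So the diagonal blocks of the relations $\sum_Ic_{I,\sigma}Q_{I,\sigma}=0$ give $\kappa(v_c)=0$. By Proposition \ref{key}(1) there is $g_c:\pi_0\to\Pi$ of direction $v_c$. Then $f-g_c\circ\mathrm{pr}$ sends $\widetilde\pi_c$ into $\Pi[\fm_x]$ and agrees with $f$ on $\pi_1(\rho)$. Letting $c$ run through a basis of $K$, we obtain a map $\pi(\rho)\to\Pi[\fm_x]$. It is injective, because it is so on the socle.

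This also shows that $K$ lies in the kernel. Conversely, if $c$ lies in the kernel, $f|_{\pi_1(\rho)}$ extends to a map $f':\widetilde\pi_c\to\Pi[\fm_x]$. Then $f-f'$ is a map $\pi_0\to\Pi$ of direction $v_c$. Hence $\nu(v_c)=0$, that is, $c\in K$.
\end{proof}

\section{Appendix: non-conjugate flags with the same relations}

Together with Proposition \ref{classif}, the following statement proves Theorem \ref{B}(3).

\begin{pro}\label{sharp}
Let $b\neq d$ and $C=S\setminus bd$, and suppose $1\le r_C\le r_b+r_d-2$. For a Zariski dense set of non-critical flags $F$, there are infinitely many $\bL$-orbits of non-critical flags $F'$ with $K(F')=K(F)$.
\end{pro}
\begin{proof}
Put $k=r_C+1$. Consider triples $(F,v,\ell)$ such that $C$ and $bd$ are non-critical for $F$, $v\in D^{bd}\cap F^k$, and $\ell$ is a linear form vanishing on $D^C+F^k$. They form a vector bundle over an open subset of the flag variety. On it we have the regular functions
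\[\beta=\ell(v^b),\qquad\eta=\ell^b(Q_{bd}Q_Cv^b),\]
where $\ell^b$ is extended by zero on the other blocks.

We first show that $\beta\eta$ is not identically zero. Choose $v$ and $\ell$ supported on $D^{bd}$ with $\ell(v^b)=1=-\ell(v^d)$. The space $D^{bd}\cap\ker\ell$ has dimension greater than $r_C$. So it has a subspace $H$ of dimension $r_C$ with $v\notin H$ and $\ell^b(H)\ne0$. As $v^b\notin H+Ev$, there is a projector $e$ of $D^{bd}$ onto $H$ with $ev=0$ and $\ell^b(ev^b)\ne0$. Write $e=g_2g_1$, with $g_1:D^{bd}\to D^C$ and $g_1g_2=1$. Any flag with
\[F^{r_C}=(1-g_1)D^{bd},\qquad F^k=F^{r_C}\cap\ker\ell,\qquad F^{r_b+r_d}=(1-g_2)D^C\]
gives a triple with $\beta\eta\ne0$. Hence the triples with $F$ non-critical and $\beta\eta\ne0$ are dense. Fix one.

Put $X=v^d\otimes\ell^b$, $g=1+\alpha X$ and $F_\alpha=gF$, where $\alpha\in E$ and $1+\alpha\beta\ne0$. Let $\cJ$ be the set of $I$ containing $b$ but not $d$. For $I\notin\cJ$ we have $gD^I=D^I$. For $I\in\cJ$ we have $\ell(Q_Iv^d)=-\beta$, because $Q_Iv\in F^k$. Using this, one checks on the vectors $y-\alpha\ell(y)v^d$, $y\in D^I$, that
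\[\widetilde Q_I=Q_I-\frac{\alpha}{1+\alpha\beta}\,(1-Q_I)v\otimes\ell Q_I\]
is a projector onto $g^{-1}D^I$ along $F^{r_I}$. So $F_\alpha$ is non-critical. Now $Q_Iv=0$ if $r_I\le k$, and $\ell Q_I=\ell$ if $r_I\ge k$. Hence
\[(1-Q_I)v\otimes\ell Q_I=v\otimes\ell Q_I-Q_Iv\otimes\ell.\]

Let $c\in K(F)$ and $Z=\sum_{I\in\cJ}c_IQ_I$. The other projectors have zero $(b,d)$ block, so $Z^{bd}=0$. Thus $0=\ell(Zv^d)=-\beta\sum_{I\in\cJ}c_I$, and $Z$ kills $D^b$. It follows that $Zv\in D^C\cap F^k=0$. It also follows that $\ell Z$ vanishes on $D^{bd}+F^k=D$. Therefore $\sum_{I\in\cJ}c_I\widetilde Q_I=Z$, and $c\in K(F_\alpha)$. So $K(F)\subseteq K(F_\alpha)$, with equality for all but finitely many $\alpha$ by semicontinuity of the rank.

Finally, let $p_b$ be the projection onto $D^b$ along the other blocks. The function $\vartheta(F)=\mathrm{tr}(p_bQ_{bd}Q_C)$ is $\bL$-invariant. The element $g$ preserves $D^{bd}$ and $D^C$, and $g^{-1}p_bg=p_b-\alpha X$. Since $Q_Cv=0$, we get $\vartheta(F_\alpha)=\vartheta(F)+\alpha\eta$. So the $F_\alpha$ lie in distinct $\bL$-orbits.
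\end{proof}

\end{document}
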